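\documentclass[11pt]{amsart}
\usepackage{amssymb, enumerate, fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{ques}[thm]{Question}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Planar graphs with girth at least 5 decompose into a forest and a subcubic forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is $(1,d)$-decomposable if its edge set can be split into two forests, the second of which has maximum degree at most $d$.
For planar graphs with girth at least $g$, no $d$ suffices when $g\le 4$, and the least $d$ that suffices is known when $g\ge 6$.
For $g=5$ it was known to be $3$ or $4$.
We settle this last case by proving that planar graphs with girth at least $5$ are $(1,3)$-decomposable.
We also prove that planar graphs without $4$-cycles decompose into a forest and a graph with maximum degree at most $4$, which closes a gap left by Borodin, Ivanova, Kostochka, and Sheikh.
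More generally, the optimal degree bound for planar graphs with no $K_{2,t}$ subgraph is $3t-2$.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and loopless.
Planar graphs are always simple, but the auxiliary graphs in our proofs may have parallel edges.
A {\it decomposition} of a graph is a list of edge-disjoint subgraphs that together contain every edge.
Following~\cite{CKKWZ}, a graph is {\it $(1,d)$-decomposable} if it decomposes into two forests, the second of which has maximum degree at most $d$.
It is {\it weakly $(1,d)$-decomposable} if the same holds with the second part allowed to contain cycles.

Such decompositions transfer results from forests to other graphs.
For example, a weakly $(1,d)$-decomposable graph has game coloring number at most $d+4$~\cite{He}.
Also, a proper $2$-coloring of the first forest is a coloring of the whole graph in which each color class induces maximum degree at most $d$.

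The planar graph $K_{2,2d+2}$ has girth $4$ and is not weakly $(1,d)$-decomposable, so some restriction on $4$-cycles is needed.
In 2002, He, Hou, Lih, Shao, Wang, and Zhu~\cite{He} showed that planar graphs with girth at least $5$, $7$, and $11$ are weakly $(1,4)$-, $(1,2)$-, and $(1,1)$-decomposable, respectively.
A long series of improvements, surveyed in~\cite{KKWWZ}, led Montassier, Ossona de Mendez, Raspaud, and Zhu~\cite{MORZ} to the Nine Dragon Tree Conjecture, which is now a theorem of Jiang and Yang~\cite{JY}.
For two forests, it says that a graph is $(1,d)$-decomposable if every subgraph with $n\ge1$ vertices has at most $\frac{2d+2}{d+2}(n-1)$ edges.
The consequences for planar graphs are as follows.

\begin{thm}\label{thm:known}
Planar graphs with girth at least $g$ are $(1,d)$-decomposable if
\begin{enumerate}
\item $g=8$ and $d=1$~\cite{MORZ,WZ},
\item $g=6$ and $d=2$~\cite{MORZ}, or
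\item $g=5$ and $d=4$~\cite{KKWWZ}.
\end{enumerate}
\end{thm}

There are planar graphs with girth $7$ that are not $(1,1)$-decomposable, and planar graphs with girth $5$ that are not $(1,2)$-decomposable~\cite{MORZ}.
Exactly one case remains.

\begin{ques}\label{ques}
Are planar graphs with girth at least $5$ always $(1,3)$-decomposable?
\end{ques}

Density alone cannot answer this question.
The ratio of edges to vertices in these graphs can be arbitrarily close to $\frac53$, while the Nine Dragon Tree Theorem for $d=3$ stops at $\frac85$ and is sharp~\cite{MORZ}.
Mies and Moore~\cite{MM} strengthened Theorem~\ref{thm:known}(3) so that each component of the second forest has at most four edges, but this still permits $K_{1,4}$.
To our knowledge, even the weak version of Question~\ref{ques} was open.
We answer the question in the affirmative.

\begin{thm}\label{thm:main}
Planar graphs with girth at least $5$ are $(1,3)$-decomposable.
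\end{thm}

If triangles are allowed and only $4$-cycles are forbidden, then two forests may not be enough, as the line graph of the dodecahedron shows.
Such planar graphs were shown to be weakly $(1,d)$-decomposable for $d=7$ in~\cite{He}, for $d=6$ in~\cite{BKSY}, and for $d=5$ by Borodin, Ivanova, Kostochka, and Sheikh~\cite{BIKS}, who also showed that $d=3$ fails.
The case $t=2$ of our second theorem closes this gap.

\begin{thm}\label{thm:k2t}
For each $t\ge2$, planar graphs with no $K_{2,t}$ subgraph are weakly $(1,3t-2)$-decomposable, and $3t-2$ cannot be lowered.
In particular, planar graphs without $4$-cycles are weakly $(1,4)$-decomposable.
\end{thm}

Each theorem lowers by one the bound on the game coloring number obtained in~\cite{He} and~\cite{BIKS}, respectively.

\begin{cor}
The game coloring number of a planar graph is at most $7$ if it has girth at least $5$, and at most $8$ if it has no $4$-cycle.
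\end{cor}

Our starting point is an idea of Choi, Yu, and Zhang~\cite[Lemma~2.2]{CYZ}.
In proving that planar graphs with girth at least $5$ are $(3,4)$-colorable, they trade a $3$-vertex for $2$-vertices that join its neighbors in pairs.
This preserves planarity and girth, and leaves $2$-vertices between vertices of large degree as the main difficulty.
We make the same trade at every vertex outside a given set $S$ (Lemma~\ref{lem:trade}).
The result is a bound on the demand that the rest of the graph can place on $S$, and this bound is the information that density misses.

To use it for Theorem~\ref{thm:main}, we adapt the potential method of~\cite{KKWWZ,CKKWZ}.
Vertex capacities, the contraction of sets of low potential, and the replacement of a $3$-vertex by an edge all come from those papers.
The new features are that the weight of a vertex depends on its role in a subgraph, and that a contracted vertex keeps several separate capacities.

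In Section~2, we study a minimum counterexample to a more general statement, Theorem~\ref{thm:general} below, and in Section~3 we eliminate it by discharging.
Section~4 returns to planar graphs, and Section~5 gives the constructions for sharpness.

It remains to set up the general statement.
An {\it end} is a pair consisting of an edge and one of its endpoints.
An {\it instance} is a graph with the following additional data.
Each vertex is either {\it plain} or a {\it hub}.
The ends at each vertex are divided into possibly empty classes called {\it ports}, and each port $p$ has an integer {\it capacity} $c(p)\ge0$.
A plain vertex has just one port, which we identify with the vertex, and its capacity is at most $3$.
For a subgraph $B$, let $d_B(v)$ be the degree of a vertex $v$ in $B$, and let $d_B(p)$ be the number of ends in a port $p$ that belong to edges of $B$.
We omit the subscript when $B$ is the whole graph, and a {\it $k$-vertex} is a vertex $v$ with $d(v)=k$.

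A {\it solution} is a decomposition into two forests $T$ and $H$ such that $d_H(p)\le c(p)$ for every port $p$.
If a connected instance has a solution, then it has one in which $T$ is a spanning tree, since we can move edges from $H$ to $T$.

A {\it configuration} is a subgraph $B$ with at least one vertex, together with a set of ports at its vertices that are called {\it paid}.
Every plain vertex of $B$ with capacity at most $2$ must be paid.
An unpaid plain vertex $v$ is {\it cheap} if $d_B(v)\le2$ and every edge of $B$ at $v$ has its other end in a paid port.
The {\it weight} of a vertex $v$ of $B$ is
\[
\omega_B(v)=
\begin{cases}
2+\sum_{p\text{ paid}}c(p)+\sum_{p\text{ unpaid}}d_B(p) & \text{if $v$ is a hub,}\\
2+2c(v) & \text{if $v$ is plain and paid,}\\
6 & \text{if $v$ is cheap,}\\
4+\max\{d_B(v),3\} & \text{otherwise,}
\end{cases}
\]
where the sums are over the ports at $v$.
The {\it potential} of $B$ is
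\[
\rho(B)=\sum_{v\in V(B)}\omega_B(v)-4|E(B)|.
\]
An instance is {\it feasible} if
\begin{enumerate}[(F1)]
\item every nonempty vertex set $A$ induces at most $2|A|-2$ edges, and
\item every configuration has potential at least $1$.
\end{enumerate}
A subgraph of a feasible instance inherits its ports and capacities, and is again feasible.

\begin{thm}\label{thm:general}
Every feasible instance has a solution.
\end{thm}

In Sections~2 and~3, $G$ is a feasible instance with no solution.
We choose it with $|V(G)|+|E(G)|$ minimum, and then with as many plain vertices of capacity $3$ as possible.

\section{Structural Lemmas}

The following facts are immediate from the definition of weight.

\begin{obs}\label{obs}
Let $B$ be a configuration.
\begin{enumerate}[$(i)$]
\item Every vertex of $B$ has weight at least $2$.
\item Paying a port at a vertex $v$ does not raise the weight of any vertex other than $v$.
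\item Adding an edge to $B$ raises the weight of each endpoint by $0$ or $1$ and changes no other weight.
In particular, adding an edge between two vertices of $B$ lowers $\rho(B)$ by at least $2$.
\end{enumerate}
\end{obs}

\begin{lem}\label{lem:basic}
The graph $G$ is $2$-edge-connected and has at least two vertices.
If $v$ is plain and $c(v)\le2$, then $d(v)\ge c(v)+2$.
\end{lem}

\begin{proof}
An instance with one vertex has a solution.
If $G$ has an edge cut of size at most $1$, then we solve the two sides by minimality and put the edge of the cut, if there is one, in $T$.

Suppose that $v$ is plain, $c(v)\le2$, and $d(v)\le c(v)+1$.
Raise the capacity of $v$ to $3$.
In any configuration of the new instance that contains $v$, its weight is at least $6$.
Paying $v$ and restoring its old capacity gives it weight at most $6$ and raises no other weight.
Hence the new instance is feasible.
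By the choice of $G$, it has a solution in which $T$ is a spanning tree.
Now $d_H(v)\le d(v)-1$, so this is a solution of $G$, a contradiction.
\end{proof}

A configuration $B$ is {\it contractible} if
\begin{itemize}
\item it is a connected induced subgraph of $G$ with $2\le|V(B)|<|V(G)|$, and
\item $d_B(p)\le c(p)$ for each unpaid port $p$ of $B$.
\end{itemize}
The second condition can always be arranged without raising any weight, by paying the ports that violate it.
It ensures that each unpaid plain vertex has weight $6$ or $7$.

For a contractible $B$, let $G/B$ be obtained by shrinking $B$ to a hub $z$ and discarding the edges of $B$.
For each port $p$ at a vertex of $B$, the remaining ends in $p$ form a port $p^*$ at $z$, with capacity
\[
c(p^*)=
\begin{cases}
0 & \text{if $p$ is paid,}\\
c(p)-d_B(p) & \text{if $p$ is an unpaid port at a hub,}\\
8-\omega_B(p) & \text{if $p$ is an unpaid plain vertex.}
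\end{cases}
\]
Thus $c(p^*)$ is the amount by which paying $p$ would raise the weight of its vertex.

A configuration $B^*$ of $G/B$ that contains $z$ has a {\it lift} $B^+$ in $G$, consisting of $B$, the vertices of $B^*-z$, and the edges of $B^*$.
A port of $B^*-z$ keeps its status in $B^+$.
A port $p$ of $B$ is paid in $B^+$ if it is paid in $B$ or $p^*$ is paid in $B^*$.

\begin{lem}\label{lem:contract}
Let $B$ be a contractible configuration.
\begin{enumerate}[$(i)$]
\item Every configuration $B^*$ of $G/B$ that contains $z$ satisfies $\rho(B^+)\le\rho(B)+\rho(B^*)-2$.
\item Some configuration $B^*$ of $G/B$ that contains $z$ has $\rho(B^*)\le0$.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$: A vertex of $B^*-z$ that is cheap in $B^*$ is cheap in $B^+$, so no vertex of $B^*-z$ gains weight.
Consider a port $p$ at a vertex $v$ of $B$.
If $p^*$ is paid, then $p$ accounts for an increase of at most $c(p^*)$ in the weight of $v$.
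If $p^*$ is unpaid, then by Observation~\ref{obs} it accounts for an increase of at most $d_{B^*}(p^*)$.
These bounds add up to $\omega_{B^*}(z)-2$, which proves $(i)$.

$(ii)$: Suppose not.
Configurations of $G/B$ that avoid $z$ are configurations of $G$, so $G/B$ satisfies (F2).
If it violates (F1), then take a minimal nonempty subgraph $K$ with $|E(K)|\ge2|V(K)|-1$.
This subgraph contains $z$ and has minimum degree at least $3$.
Pay only its plain vertices of capacity at most $2$.
Each vertex $v$ then has weight at most $4+d_K(v)$, and $z$ has weight $2+d_K(z)$.
Hence $\rho(K)\le4|V(K)|-2|E(K)|-2\le0$, contrary to (F2).
So $G/B$ is feasible.

By minimality, $G/B$ has a solution $(T^*,H^*)$, and $B$ has a solution $(T_B,H_B)$ in which $T_B$ is a spanning tree.
Both $T_B\cup T^*$ and $H_B\cup H^*$ are forests in $G$.
We check the capacity of a port $p$ of $B$.
If $p$ is paid, then $H^*$ uses no end in $p$.
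If $p$ is an unpaid port at a hub, then $H_B$ and $H^*$ use at most $d_B(p)$ and $c(p)-d_B(p)$ of its ends, respectively.
If $p$ is an unpaid plain vertex, then $d_{H_B}(p)\le d_B(p)-1$.
So $H_B$ and $H^*$ use at most $1$ and $2$ of its ends when $\omega_B(p)=6$, and at most $2$ and $1$ when $\omega_B(p)=7$.
We have found a solution of $G$, a contradiction.
\end{proof}

\begin{lem}\label{lem:gap}
If a configuration $B$ has at least two vertices and its underlying graph is not $G$, then $\rho(B)\ge3$.
\end{lem}

\begin{proof}
Suppose that $\rho(B)\le2$.
By Observation~\ref{obs}$(iii)$ and (F2), $B$ is induced, so $V(B)\ne V(G)$.
The potential of $B$ is the sum of the potentials of its components.
If $B$ is disconnected, then each component has potential $1$, and so has at least two vertices by Observation~\ref{obs}$(i)$.
We may therefore assume that $B$ is connected and, after paying some ports, contractible.
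Lemma~\ref{lem:contract} now gives a configuration $B^+$ of $G$ with $\rho(B^+)\le0$, contrary to (F2).
\end{proof}

\begin{lem}\label{lem:lower}
The following hold.
\begin{enumerate}[$(i)$]
\item Every proper subgraph of $G$ remains feasible when one positive capacity is lowered by $1$.
\item Every edge in an edge cut of size $2$ has an end in a port of capacity $0$.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$: Restoring the capacity, while keeping the same paid ports, raises the potential of a configuration by at most $2$.
Apply Lemma~\ref{lem:gap} to configurations with at least two vertices, and Observation~\ref{obs}$(i)$ to the others.

$(ii)$: Suppose that $\{e,e'\}$ is an edge cut and both ends of $e$ lie in ports of positive capacity.
Lower these two capacities by $1$.
By $(i)$ and minimality, each side of the cut has a solution.
Adding $e$ to $H$ and $e'$ to $T$ gives a solution of $G$, a contradiction.
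\end{proof}

In one situation we need to improve Lemma~\ref{lem:gap} by $1$.

\begin{lem}\label{lem:gap2}
Let $B$ be a configuration containing an unpaid plain $3$-vertex $x$ with $d_B(x)=2$.
If $x$ is not cheap, then $\rho(B)\ge4$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:gap}, we may suppose that $\rho(B)=3$.
Let $xy$ be the edge at $x$ that is not in $B$.
The weight of $x$ is $7$, with or without this edge.
If $y\in V(B)$, then adding $xy$ lowers the potential by at least $3$, contrary to (F2).
So $y\notin V(B)$.

By Lemma~\ref{lem:gap} and Observation~\ref{obs}$(iii)$, $B$ is induced.
The component of $x$ already has potential at least $3$, so $B$ is connected.
Pay the ports $p$ with $d_B(p)>c(p)$.
This raises no weight, and by Lemma~\ref{lem:gap} it lowers none, so $x$ still has weight $7$.
Now $B$ is contractible.

Take $B^*$ from Lemma~\ref{lem:contract}$(ii)$.
Its lift satisfies $\rho(B^+)\le1$, so the underlying graph of $B^+$ is $G$ by Lemma~\ref{lem:gap}.
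The port $x^*$ has capacity $1$ and contains just the end of $xy$, so it contributes $1$ to the weight of $z$ whether or not it is paid.
The vertex $y$ is not cheap in $B^*$, for otherwise $y$ would be a plain $2$-vertex of capacity $3$, and $xy$ would violate Lemma~\ref{lem:lower}$(ii)$.
We may therefore take $x^*$ to be unpaid without changing $\rho(B^*)$.

Now $x$ has weight $7$ in both $B$ and $B^+$, whereas the proof of Lemma~\ref{lem:contract}$(i)$ allowed it to gain $1$.
Hence $\rho(B^+)\le\rho(B)+\rho(B^*)-3\le0$, contrary to (F2).
\end{proof}

A plain vertex is {\it low} if it has capacity $3$ and degree at most $4$, and is {\it high} otherwise.
By Lemma~\ref{lem:basic}, a high vertex $v$ has $d(v)\ge c(v)+2$.
Define the {\it excess} of a vertex $v$ by
\[
\eps(v)=
\begin{cases}
0 & \text{if $v$ is low,}\\
d(v)+2-2c(v) & \text{if $v$ is high,}\\
2+\sum_p\max\{d(p)-c(p),0\} & \text{if $v$ is a hub,}
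\end{cases}
\]
and let $\eps(A)=\sum_{v\in A}\eps(v)$.
A high vertex has excess at least $4-c(v)\ge1$.
The vertices of excess $1$ are exactly the plain $5$-vertices of capacity $3$.

Make $G$ itself a configuration by paying the high vertices and the ports $p$ at hubs with $d(p)\ge c(p)$.
Every low $2$-vertex is cheap by Lemma~\ref{lem:lower}$(ii)$, so each vertex $v$ has weight $4+d(v)-\eps(v)$.
Thus (F2) gives
\begin{equation}\label{eq:total}
\sum_{v\in V(G)}\bigl(4-d(v)-\eps(v)\bigr)\ge1.
\end{equation}

A nonempty vertex set $A$ is {\it full} if it induces exactly $2|A|-2$ edges; in particular, a single vertex is full.
Nash-Williams~\cite{NW} proved that every graph satisfying (F1) decomposes into two forests, so a full set induces the union of two edge-disjoint spanning trees.
By (F1), the union of two intersecting full sets is full.
Hence the maximal full sets, which we call {\it clusters}, partition $V(G)$.
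Two clusters are joined by at most one edge, since otherwise their union would be full.

\begin{lem}\label{lem:notfull}
The set $V(G)$ is not full.
\end{lem}

\begin{proof}
Suppose that $G$ is the union of two edge-disjoint spanning trees.
Then $\sum_v(4-d(v))=4$, so $\eps(V(G))\le3$ by~\eqref{eq:total}.
We are free to choose which tree is $T$ and which is $H$.
With either choice, the capacities at low vertices and at hubs of excess $2$ are respected.

Assume that some vertex $v$ has excess $3$, so all other vertices are low.
If $v$ is a hub, then one port $p$ at $v$ has $d(p)=c(p)+1$, and no other port has more ends than its capacity.
Choose $T$ to use an end in $p$.
If $v$ is high, then $d(v)=2c(v)+1$, and we choose $H$ with $d_H(v)\le c(v)$.
In both cases we have a solution.

So the high vertices are either
\begin{enumerate}[$(a)$]
\item at most three $5$-vertices of capacity $3$, or
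\item one vertex $v$ with $d(v)=2c(v)$, and at most one $5$-vertex of capacity $3$.
\end{enumerate}
Call a high vertex $u$ {\it slack} if $d_H(u)<c(u)$.
A $5$-vertex of capacity $3$ is slack for one of the two choices of $H$.
In case $(a)$, we can therefore make all but at most one high vertex slack.
In case $(b)$, we can make $v$ slack unless it has degree $c(v)$ in both trees, and in that event we obtain a solution by making the $5$-vertex slack, if there is one.

Since $G$ has no solution, we now have a $5$-vertex $w$ with $d_H(w)=4$, and all other high vertices are slack.
Choose an edge $wu$ of $H$ such that the component $Q$ of $H-w$ containing $u$ does not contain the unique neighbor of $w$ in $T$.
The path in $T$ from $u$ to $w$ leaves $Q$ by an edge $e$, and $e$ is not incident with $w$.
Both $T-e+wu$ and $H-wu+e$ are spanning trees.
This exchange lowers $d_H(w)$ to $3$ and raises every other degree in $H$ by at most $1$.
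It yields a solution, a contradiction.
\end{proof}

\begin{lem}\label{lem:three}
Let $M$ be a cluster with $\eps(M)\le1$ that is joined to the rest of $G$ by exactly three edges $e_1,e_2,e_3$.
Let $u_i$ be the endpoint of $e_i$ outside $M$, and let $p_i$ be the port containing the end of $e_i$ at $u_i$.
If $p_1,p_2,p_3$ have positive capacity, then $\eps(M)=0$ and $u_1,u_2,u_3$ are all high.
\end{lem}

\begin{proof}
Suppose not, so we may assume that $\eps(M)=1$ or $u_3$ is not high.
The vertices $u_1,u_2,u_3$ lie in three different clusters.
All vertices of $M$ are plain with capacity $3$, and all are low except for one $5$-vertex $w$ when $\eps(M)=1$.
A $2$-vertex in $M$ would have both of its edges inside $M$, so there is none by Lemma~\ref{lem:lower}$(ii)$.

Obtain $G'$ from $G-M$ by adding an edge $e=u_1u_2$ with its ends in $p_1$ and $p_2$, and lowering $c(p_3)$ by $1$ unless $u_3$ is low.
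No full set of $G$ contains both $u_1$ and $u_2$, so $G'$ satisfies (F1).

To check (F2), let $B'$ be a configuration of $G'$.
By Lemma~\ref{lem:lower}$(i)$, we may assume that $B'$ contains $e$.
Obtain a configuration $B$ of $G$ from $B'-e$ by adding $G[M]$, the edges $e_1$ and $e_2$, and also $e_3$ if $u_3\in V(B')$.
Ports outside $M$ keep their status.
In $M$, only $w$ is paid, if it exists.
Let
\[
W=\sum_{v\in M}\omega_B(v)-4|E(G[M])|.
\]
When $B$ contains $e_3$, each $v\in M$ has weight $4+d(v)-\eps(v)$.
The degrees in $M$ sum to $4|M|-1$, so in this case $W=7-\eps(M)$.
Note also that neither $u_1$ nor $u_2$ has more weight in $B$ than in $B'$, unless it is cheap in $B'$, when it may gain $1$.
At most one of them is cheap in $B'$, because of the edge $e$.

{\bf Case 1.} $u_3\in V(B')$.

The weight of $u_3$ rises by at most $1$ if $u_3$ is low or a hub, and by $2$ if $u_3$ is high.
So it rises by at most $1+\eps(M)$.
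If neither $u_1$ nor $u_2$ is cheap in $B'$, then
\[
1\le\rho(B)\le\rho(B')+4-12+(7-\eps(M))+(1+\eps(M))=\rho(B').
\]
If, say, $u_1$ is cheap in $B'$, then the same computation gives $\rho(B)\le\rho(B')+1$.
Here $d_B(u_1)\le2$, while $d(u_1)\ge3$ by Lemma~\ref{lem:lower}$(ii)$ applied to $e_1$.
Hence the underlying graph of $B$ is not $G$, and $\rho(B')\ge2$ by Lemma~\ref{lem:gap}.

{\bf Case 2.} $u_3\notin V(B')$, and $u_1$ or $u_2$ is cheap in $B'$.

Say that $u_1$ is cheap, and let $B''=B'-u_1$, which is a configuration of $G$.
The deleted edges have their other ends in paid ports, so no remaining weight changes.
Thus $\rho(B')\ge\rho(B'')+6-8$.
If $B''$ has at least two vertices, then $\rho(B'')\ge3$ by Lemma~\ref{lem:gap}.
If its only vertex is $u_2$, then $\rho(B'')\ge3$ because $p_2$ is paid and has positive capacity.
Hence $\rho(B')\ge1$.

{\bf Case 3.} $u_3\notin V(B')$, and neither $u_1$ nor $u_2$ is cheap in $B'$.

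Now $\rho(B)\le\rho(B')+4-8+W$, and $W\le7-\eps(M)$ by Observation~\ref{obs}$(iii)$.
If $W\le6$, then $\rho(B')\ge\rho(B)-2\ge1$ by Lemma~\ref{lem:gap}.
If $W=7$, then $\eps(M)=0$, and the endpoint $x$ of $e_3$ in $M$ has the same weight with and without $e_3$.
So $x$ is a $3$-vertex that is not cheap in $B$, and $\rho(B')\ge\rho(B)-3\ge1$ by Lemma~\ref{lem:gap2}.

\medskip

Therefore $G'$ is feasible, and by minimality it has a solution $(T',H')$.
Split $G[M]$ into spanning trees $T_M$ and $H_M$.
If $w$ exists, then name them so that $d_{H_M}(w)\le d_{T_M}(w)$.
Start from $T'\cup T_M$ and $H'\cup H_M$, replace $e$ by $e_1$ and $e_2$ in the part that contains it, and add $e_3$ to the other part.
This decomposes $G$ into two forests $T$ and $H$.

Each low vertex of $M$ is incident with an edge of $T$, so it has degree at most $3$ in $H$.
If $w$ exists and has degree $j$ in $G[M]$, then $2\le j\le5$ and
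\[
d_H(w)\le\lfloor j/2\rfloor+\min\{2,5-j\}\le3.
\]
Outside $M$, a capacity can be exceeded only if $u_3$ is a low $4$-vertex with all four edges in $H$.
In that event, move one of these edges to $T$.
We obtain a solution of $G$, a contradiction.
\end{proof}

\section{Discharging}

For a cluster $M$, let $k(M)$ be the number of edges leaving $M$.
By Lemmas~\ref{lem:basic} and~\ref{lem:notfull}, $k(M)\ge2$.
Give $M$ the {\em initial charge}
\[
\mu(M)=\sum_{v\in M}\bigl(4-d(v)-\eps(v)\bigr)=4-k(M)-\eps(M).
\]
The total charge is at least $1$ by~\eqref{eq:total}.
We will move charge between clusters and show that every {\em final charge} $\mu^*(M)$ is at most $0$.

The following rules are applied to each end of each edge between two clusters.
Let this end be at a vertex $v$ in the cluster $M$, and let $M'$ be the cluster at the other end.

\begin{enumerate}[(R1)]
\item If the end at $v$ lies in a port of capacity $0$, then $M'$ gives $1$ to $M$.
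\item If $v$ is high and $c(v)\ge1$, then $M'$ gives $\frac13$ to $M$.
\end{enumerate}
In both cases we say that $v$ {\it collects} the charge.
A low vertex collects nothing.

\begin{lem}\label{lem:collect}
Let $v$ be a vertex of a cluster $M$.
\begin{enumerate}[$(i)$]
\item If $v$ is a hub or a plain vertex of capacity $0$, then $v$ collects at most $\eps(v)-2$.
\item If $|M|\ge2$, then $v$ collects at most $\eps(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
In $(i)$, the number of ends at $v$ that lie in ports of capacity $0$ is at most $\eps(v)-2$, by the definition of excess.
For $(ii)$, we may now assume that $v$ is high and $c(v)\ge1$.
At least two edges at $v$ stay inside $M$, so $v$ collects at most $\frac13(d(v)-2)\le\max\{1,d(v)-4\}\le\eps(v)$.
\end{proof}

\begin{lem}
Every cluster $M$ has $\mu^*(M)\le0$.
\end{lem}

\begin{proof}
Let $k=k(M)$.

{\bf Case 1.} $M$ contains a hub or a plain vertex of capacity $0$.

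By Lemma~\ref{lem:collect}, $M$ receives at most $\eps(M)-2$, so $\mu^*(M)\le2-k\le0$.

{\bf Case 2.} $M$ consists of one high vertex $v$, and $c(v)\ge1$.

Since $d(v)\ge c(v)+2$ and $c(v)\le3$, we have
\[
\mu^*(M)\le2+2c(v)-2d(v)+\tfrac13d(v)\le\tfrac13\bigl(c(v)-4\bigr)<0.
\]

{\bf Case 3.} Neither of the above holds.

Now $M$ receives charge only by (R2), so it receives at most $\frac k3$.
It also receives at most $\eps(M)$, by Lemma~\ref{lem:collect}$(ii)$ or because it is a single low vertex.
It therefore suffices to show that $M$ gives away at least $4-k$, and this is trivial when $k\ge4$.

If $k=2$, then by Lemma~\ref{lem:lower}$(ii)$ each edge leaving $M$ has an end in a port of capacity $0$.
These ends are outside $M$, so $M$ gives away $2$ by (R1).

Let $k=3$.
If $\eps(M)\ge2$, then directly $\mu^*(M)\le1-2+1=0$, so assume that $\eps(M)\le1$.
If an edge leaving $M$ has its outer end in a port of capacity $0$, then $M$ gives away at least $1$ by (R1).
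Otherwise, all three outer ends are at high vertices by Lemma~\ref{lem:three}, and $M$ gives away $3\cdot\frac13=1$ by (R2).
\end{proof}

The rules preserve the total charge, so we have a contradiction.
This proves Theorem~\ref{thm:general}.

\section{Planar Graphs}

From now on, $G$ no longer denotes the counterexample.
For $S\subseteq V(G)$, let $r(S)$ be the number of edges inside $S$, and let $d_S(x)$ be the number of neighbors of a vertex $x$ in $S$.
Put
\[
s(S)=\sum_{x\in V(G)\setminus S}\max\{d_S(x)-1,0\}.
\]
The next lemma is our version of the replacement in~\cite[Lemma~2.2]{CYZ}.

\begin{lem}\label{lem:trade}
Let $G$ be a planar graph and let $S\subseteq V(G)$.
One can add $s(S)$ new $2$-vertices to $G[S]$, each with both neighbors in $S$, so that the resulting graph is planar and the following holds.
Any two vertices of $S$ have at most as many new common neighbors as they have common neighbors in $V(G)\setminus S$.
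\end{lem}

\begin{proof}
Embed $G$ in the plane and delete the edges with no endpoint in $S$.
Let $x\notin S$ have neighbors $v_1,\ldots,v_j$ in cyclic order.
For $1\le i<j$, join $v_i$ to $v_{i+1}$ through a new $2$-vertex, drawing this path alongside $v_ixv_{i+1}$, and then delete $x$.
A pair gains at most one common neighbor in this step, and only if it loses $x$.
Repeat for every $x\notin S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a planar graph with girth at least $5$, and make every vertex plain with capacity $3$.
By Theorem~\ref{thm:general}, it is enough to show that this instance is feasible.
By Euler's formula, every nonempty subgraph $B$ satisfies
\begin{equation}\label{eq:euler}
3|E(B)|\le5|V(B)|-5,
\end{equation}
which implies (F1).

Let $B$ be a configuration, with paid vertices $S$ and unpaid vertices $U$.
For $u\in U$, let $j(u)$ and $i(u)$ be its numbers of neighbors in $S$ and in $U$, counted in $B$.
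Let $r$ be the number of edges of $B$ inside $S$, and let $s=\sum_{u\in U}\max\{j(u)-1,0\}$.
Apply Lemma~\ref{lem:trade} to $B$ and $S$, and suppress the new $2$-vertices.
Since $B$ has no triangle and no $4$-cycle, the result is a simple planar graph on $S$.
Hence
\begin{equation}\label{eq:simple}
r+s\le3|S|.
\end{equation}

We claim that each $u\in U$, with $j=j(u)$ and $i=i(u)$, satisfies
\[
\omega_B(u)\ge5+j+\tfrac i2-\max\{j-1,0\}.
\]
If $i+j\ge3$, then $\omega_B(u)=4+i+j$, and the claim holds because $i\ge2$ or $j\ge2$.
If $i+j\le2$ and $i=0$, then $\omega_B(u)=6$ and the right side is at most $6$.
If $i+j\le2$ and $i\ge1$, then $\omega_B(u)=7$ and the right side is less than $7$.

Since $|E(B)|=r+\sum_{u\in U}\bigl(j(u)+\frac12i(u)\bigr)$, summing the claim gives
\begin{align*}
\rho(B)&\ge8|S|+5|U|+(|E(B)|-r)-s-4|E(B)|\\
&=\bigl(5|V(B)|-3|E(B)|\bigr)+\bigl(3|S|-r-s\bigr).
\end{align*}
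This is at least $5$ by~\eqref{eq:euler} and~\eqref{eq:simple}, so (F2) holds.
\end{proof}

For weak decompositions, the following criterion replaces Theorem~\ref{thm:general}.
It is a form of a theorem of Egawa and Ozeki~\cite{EO} on spanning trees with large prescribed degrees.
We derive it from Rado's theorem~\cite{Rado}: a finite family of subsets of a matroid has an independent system of distinct representatives if and only if, for every $m$, the union of any $m$ of its members has rank at least $m$.

\begin{lem}\label{lem:rado}
Let $G$ be a simple graph and let $D\ge0$ be an integer.
If $2r(S)+s(S)<(D+1)|S|$ for every nonempty $S\subseteq V(G)$, then $G$ is weakly $(1,D)$-decomposable.
\end{lem}

\begin{proof}
For each vertex $v$ with $d(v)>D$, take $d(v)-D$ copies of the set of edges at $v$.
An independent system of distinct representatives in the cycle matroid of $G$ is a forest whose removal leaves maximum degree at most $D$.

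Let $S$ be a nonempty set of vertices of degree greater than $D$, and let $K$ be the graph formed by the edges that meet $S$.
By Rado's theorem, it suffices to show that $K$ has rank at least $\sum_{v\in S}(d(v)-D)$.
Both quantities are additive over the components of $K$, so we may assume that $K$ is connected.
With $N=V(K)\setminus S$, we have
\[
\sum_{v\in S}\bigl(d(v)-D\bigr)=2r(S)+s(S)+|N|-D|S|\le|S|+|N|-1,
\]
and the right side is the rank of $K$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:k2t}]
Let $G$ be a planar graph in which any two vertices have at most $t-1$ common neighbors.
Fix a nonempty set $S$, and write $n=|S|$, $r=r(S)$, and $s=s(S)$.
By Lemma~\ref{lem:rado}, we need only show that $2r+s<(3t-1)n$.
Apply Lemma~\ref{lem:trade} to $G$ and $S$.
If $n\le3$, then $2r+s\le(t+1)\binom n2\le(t+1)n<(3t-1)n$.

Let $n\ge4$.
Join two vertices of $S$ if they are adjacent in $G$ or have a new common neighbor.
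This gives a simple planar graph, which we extend to a plane triangulation $J$ on $S$.
Call an edge of $J$ {\it real} if it is an edge of $G$.
A {\it real corner} is a face of $J$ together with a vertex at which two real edges of that face meet.
Let $\kappa$ be the number of real corners.
A face with $q$ real edges has at least $q-1$ real corners, and $J$ has $2n-4$ faces, so
\[
2r\le2n-4+\kappa.
\]

Assign each real corner to the opposite edge of its face, and each new $2$-vertex to the edge of $J$ joining its neighbors.
The vertex of a real corner assigned to $uv$ is a common neighbor of $u$ and $v$ that lies in $S$.
As $n\ge4$, the two faces containing $uv$ have different third vertices.
By Lemma~\ref{lem:trade}, at most $t-1$ objects are therefore assigned to each edge, so
\[
s+\kappa\le(t-1)(3n-6).
\]
Adding the two inequalities gives $2r+s\le(3t-1)(n-2)$, as required.
\end{proof}

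\section{Sharpness}

The sharpness of Theorem~\ref{thm:main}, and of Theorem~\ref{thm:k2t} for $t=2$, is due to~\cite{MORZ} and~\cite{BIKS}, respectively.
The following construction covers these cases and all larger $t$.

\begin{prop}
There is a planar graph with girth $5$ that is not weakly $(1,2)$-decomposable.
For each $t\ge2$, there is a planar graph with no $K_{2,t}$ subgraph that is not weakly $(1,3t-3)$-decomposable.
\end{prop}

\begin{proof}
Start with a dodecahedron, and repeatedly draw another dodecahedron inside a face, identifying its outer cycle with the boundary of that face.
No inner vertex of the new copy has two neighbors on this cycle, so the girth remains $5$.
We obtain a plane graph $R$ with girth $5$ whose faces are all $5$-cycles, and the number $m$ of faces can be made arbitrarily large.
It has $\frac52m$ edges and $\frac32m+2$ vertices.

Add a vertex in each face and join it to the five vertices of that face.
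Let $J$ be the resulting triangulation, let $S=V(J)$, and let $n=|S|=\frac52m+2$.
Then $J$ has $3(n-2)$ edges, of which $n-2$ belong to $R$.

Let $G$ be a graph obtained from $J$ by adding $s$ new $2$-vertices, each adjacent to both endpoints of an edge of $J$, and then deleting the edges of $E(J)\setminus E(R)$.
Such a graph is planar.
Suppose that $G$ decomposes into a forest $T$ and a graph $H$.
The forest has at most $n+s-1$ edges, and at most $\frac32m+1$ of them lie in $R$.
An edge of $R$ has two endpoints in $S$ and every other edge has one, so
\begin{equation}\label{eq:sharp}
\sum_{v\in S}d_H(v)\ge2(n-2)+2s-(n+s-1)-\left(\tfrac32m+1\right)=s+m-2.
\end{equation}

First, use one $2$-vertex for each edge of $E(J)\setminus E(R)$.
Then $G$ has girth $5$ and $s=2(n-2)$.
For $m>6$, the right side of~\eqref{eq:sharp} exceeds $2n$, so $H$ has a vertex of degree at least $3$.

Next, use $t-1$ new $2$-vertices for each edge of $J$.
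Since $R$ has girth $5$, two vertices of $S$ have at most $t-1$ common neighbors.
Any other pair has at most one, except for two new vertices on the same edge of $J$; these have two, and occur only when $t\ge3$.
So $G$ has no $K_{2,t}$ subgraph.
Here $s=(3t-3)(n-2)$.
For $m>6t-4$, the right side of~\eqref{eq:sharp} exceeds $(3t-3)n$, so $H$ has a vertex of degree at least $3t-2$.
\end{proof}

\end{document}
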